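\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\trace}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

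\title[A short proof of Nakagawa's relations]
{A short proof of Nakagawa's relations for pairs of ternary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E12, 11R16}
\keywords{cubic ring, quadratic form, ideal class group,
prehomogeneous vector space.}

\begin{document}
\maketitle

\section{Introduction}
Let $V$ be the space of pairs $x=(x_1,x_2)$ of quadratic forms in
$v=(v_1,v_2,v_3)$. Regarding $x_i$ as a symmetric matrix, so that
$x_i(v)=vx_i\,{}^tv$, we attach to $x$ the binary cubic form
\[ F_x(u)=4\det(u_1x_1-u_2x_2). \]
The group $\Gamma=\SL_3(\Z)\times\GL_2(\Z)$ acts on $V$: the first factor
changes the variables, and the second takes linear combinations of $x_1$
and $x_2$. It preserves the lattice $L$ of pairs of forms with integral
coefficients and the sublattice $\hat L$ of pairs of integral matrices.
For $y\in\hat L$ we write $\hat F_y=F_y/4$.

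A real pair $x$ with $\Disc(F_x)\neq0$ belongs to $V_1$, $V_2$ or $V_3$
according as the conics $x_1=0$ and $x_2=0$ have $4$, $2$ or $0$ real
points in common. Let $\mu(x)$ be the reciprocal of the order of its
isotropy group in $\Gamma$. The Delone--Faddeev correspondence
$F\mapsto R(F)$ is a discriminant preserving bijection from
$\GL_2(\Z)$-classes of integral binary cubic forms to isomorphism classes
of cubic rings (\cite{DF}, \cite[\S4]{GGS}). For a cubic ring $\OO$ of
nonzero discriminant, put
\[ a_i(\OO)=\sum_{\substack{x\in\Gamma\backslash(L\cap V_i)\\
   R(F_x)\cong\OO}}\mu(x),\qquad
   \hat a_i(\OO)=\sum_{\substack{y\in\Gamma\backslash(\hat L\cap V_i)\\
   R(\hat F_y)\cong\OO}}\mu(y). \]
Summing over the rings $\OO$ of discriminant $n$ gives numbers $a_i(n)$ and
$\hat a_i(n)$. These are the coefficients of the Sato--Shintani zeta
functions \cite{SASH} of $L$ and $\hat L$.

The comparison of the two sets of coefficients has its origin in the case
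of binary cubic forms, where Y.~Ohno \cite{OH} conjectured and J.~Nakagawa
\cite{NAK98} proved that dual lattices have essentially the same zeta
functions. For $V$, M.~Bhargava interpreted the orbits in $\hat L$ by
ideals of cubic rings \cite{BH2} and the orbits in $L$ by quartic rings
\cite{BH3}. Nakagawa \cite{NAK} used these interpretations to prove
Theorem~\ref{thm:1} below for cubic fields $k$, and Theorem~\ref{thm:2}
for discriminants $n$ of quadratic fields. We give a short proof of his
theorems, which yields the slightly wider statements at no extra cost.

\begin{mainthm}\label{thm:1}
Let $\OO$ be an order of square free index in the maximal order $\OO_k$ of
an \'etale cubic algebra $k$ over $\Q$. Then
\begin{alignat*}{2}
\hat a_1(\OO)&=a_1(\OO)+a_3(\OO)&\qquad&(\Disc(k)>0),\\
\hat a_2(\OO)&=2a_2(\OO)&&(\Disc(k)<0),\\
\hat a_3(\OO)&=3a_1(\OO)-a_3(\OO)&&(\Disc(k)>0).
\end{alignat*}
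\end{mainthm}

\begin{mainthm}\label{thm:2}
Let $n=Dm^2$, where $D$ is $1$ or the discriminant of a quadratic field and
$m$ is square free. Then $\hat a_1(n)=a_1(n)+a_3(n)$ and
$\hat a_3(n)=3a_1(n)-a_3(n)$ if $n>0$, while $\hat a_2(n)=2a_2(n)$ if $n<0$.
\end{mainthm}

We know of two earlier proofs. That of \cite{NAK} counts quartic fields
and then their suborders. It needs tables of ramification in
$S_4$-extensions, a reciprocity law obtained from Gauss sums, a calculation
of resolvent rings for each splitting type, and separate arguments for
non-Galois, Galois and reducible $k$. E.~O'Dorney \cite{OD} proved the
relations for all orders, and thereby the conjecture of Nakagawa and Ohno
stated in \cite{NAK}. He reduces them by Poitou--Tate duality to local
identities, whose proof at the prime $2$ rests on a long enumeration of
quartic orders and on computer algebra. We do not reprove his more general
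theorem.

Our proof uses no quartic rings or fields. Its only deep ingredient is
class field theory for quadratic extensions. An element of $L$ is a lattice
$\fa\subset k$ of prescribed covolume together with $\delta\in k^\times$
such that $\delta z^2\in\Z+4\OO$ for all $z\in\fa$. The main point is that,
once $\delta$ is normalized in its $p$-adic square class, all these lattices
have index $1$ or $p$ in one explicit lattice. Counting them then requires
at most the zeros of one binary quadratic form over $\F_p$. This is
Proposition~\ref{prop:LOCAL}; together with Proposition~\ref{prop:CFT} it
replaces \S\S5--8 of \cite{NAK}.

The plan of expressing both sides by the class groups of the orders
containing $\OO$ is Nakagawa's, and Proposition~\ref{prop:HAT} is a short
derivation of his formulae in \cite[\S4]{NAK}. The values found in
Proposition~\ref{prop:LOCAL} correspond to
\cite[Propositions 6.6 and 6.12]{NAK}; what is new is the way of obtaining
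them. Local counts of lattices for a fixed $\delta$ are also the basis of
\cite{OD}, and the use of square classes of square norm goes back to
Heilbronn \cite{HEI}; see also \cite{CT}.

Section~2 contains two local lemmas, and Section~3 the class field theory.
In Section~4 we describe the orbits by lattices in $k$ and count those in
$\hat L$. The orbits in $L$ are counted in Section~5, and the theorems are
deduced in Section~6.

\section{Cubic rings}
From now on $k$ and $\OO$ are as in Theorem~\ref{thm:1}. Put
$f=(\OO_k:\OO)$, and let $\ff$ be the conductor of $\OO$, the largest
$\OO_k$-ideal contained in $\OO$. Lattices have full rank, and a subscript
$p$ denotes completion at the prime number $p$. We write $N$ for the norm
from $k$ to $\Q$, and $N(\fa)$ for the covolume of a lattice $\fa\subset k$
relative to $\OO_k$. The same notation is used in $k_p$, where $N(\fa)$ is
a power of $p$.

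\begin{lem}\label{lem:ORDER}
Let $p\mid f$. Then $\OO_p=\Z_p+\ff_p$, and $\OO_{k,p}/\ff_p$ is an
$\F_p$-algebra of dimension two. Every $\OO_p$-stable lattice in $k_p$ is
$\kappa\OO_p$ or $\kappa\OO_{k,p}$ for some $\kappa\in k_p^\times$.
\end{lem}
\begin{proof}
The ideal $\ff_p$ is the annihilator of the $\OO_p$-module
$\OO_{k,p}/\OO_p$ of order $p$. Hence $\OO_p/\ff_p=\F_p$, which gives the
first assertion. If $\fa$ is $\OO_p$-stable, we scale it so that
$\fa\OO_{k,p}=\OO_{k,p}$. Then $\ff_p=\ff_p\fa\subset\fa\subset\OO_{k,p}$.
Unless $\fa=\OO_{k,p}$, the space $\fa/\ff_p$ is a line generating the unit
ideal, so it is spanned by a unit. Lifting this unit to
$\kappa\in\OO_{k,p}^\times$, we get $\fa=\Z_p\kappa+\ff_p=\kappa\OO_p$.
\end{proof}

For $\delta\in k^\times$, let $\fd=\fd(\delta)$ be the relative discriminant
of $k[X]/(X^2-\delta)$ over $k$. The class $\delta k_p^{\times2}$ contains an
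element $\varepsilon$ which is \textit{square free}, that is, of valuation
$0$ or $1$ in each factor of $k_p$. The next lemma is classical
(cf.\ \cite[\S39]{HE}).

\begin{lem}\label{lem:DISC}
We have $\fd_p=4\varepsilon\fc^{-2}$, where $\fc$ is the divisor of
$2\OO_{k,p}$ of greatest norm such that $\varepsilon$ is a square modulo
$\fc^2$. In particular, $\fc$ is prime to $\varepsilon$; the norm $N(\fd_p)$
is a square if $N(\delta)$ is; and $\fd_p=(1)$ if and only if
$\delta k_p^{\times2}$ contains a unit congruent to $1$ modulo $4$.
\end{lem}
\begin{proof}
We work in one factor of $k_p$. There $\fd_p$ is generated by the
discriminants $4\varepsilon/\gamma^2$ of the integral elements
$(w+\sqrt{\varepsilon})/\gamma$. Since $\sqrt\varepsilon$ is integral we need
only integral $\gamma$, and $\gamma\mid2$ since $\varepsilon$ is square free.
The norm of such an element is integral if and only if $w$ is integral and
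$w^2\equiv\varepsilon\pmod{\gamma^2}$, and then its trace $2w/\gamma$ is
integral too.
\end{proof}

\section{Ideal class groups}
For a positive divisor $g$ of $f$, let $R_g$ be the order with completion
$\OO_p$ at $p\mid g$ and $\OO_{k,p}$ elsewhere. Let $I_g$ be its group of
invertible, that is, locally principal, fractional ideals. Let $\Cl_g$ and
$\Cl_{g,+}$ be the quotients of $I_g$ by the images of $k^\times$ and of the
group $k_+^\times$ of totally positive elements. Define $\fj_g\in I_g$ to
have completion $\ff_p$ at $p\mid f/g$ and $R_{g,p}$ elsewhere. We shall
express all the orbit counts by
\[ T=\sum_{g\mid f}\#\{c\in\Cl_g\mid c^2=[\fj_g]\},\qquad
   T_+=\sum_{g\mid f}\#\{c\in\Cl_{g,+}\mid c^2=[\fj_g]\}. \]

For $\delta\in k^\times$ and an id\`ele $t$ of $k$, let
$\chi_\delta(t)=\prod_v(\delta,t_v)_v$ be the product of the quadratic
Hilbert symbols. We use the following standard facts of class field theory
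\cite[Chapters IV--VII]{NE}, applied to each factor of $k$.
\begin{itemize}
\item[(C1)] The map $\delta\mapsto\chi_\delta$ identifies
$k^\times/k^{\times2}$ with the group of continuous homomorphisms from the
id\`ele class group of $k$ to $\{\pm1\}$.
\item[(C2)] The finite part of the conductor of $\chi_\delta$ is $\fd$. For a
prime ideal $\fl\nmid\fd$, we have $\chi_\delta(\fl)=1$ if and only if
$\delta$ is a square in $k_\fl$. The infinite part of $\chi_\delta$ is
trivial if and only if $\delta\in k_+^\times$.
\item[(C3)] The restriction of $\chi_\delta$ to the id\`eles of $\Q$ is
$\chi_{N(\delta)}$.
\end{itemize}
Let $\NN\subset k^\times/k^{\times2}$ be the group of classes of square norm,
and $\NN_+$ its totally positive subgroup. For $\delta\in\NN$ put
\[ e_p(\delta)=\begin{cases}
1&\text{if $\fd_p=\ff_p$},\\
1+\chi_\delta(\ff_p)&\text{if $p\mid f$ and $\fd_p=(1)$},\\
0&\text{otherwise}.\end{cases} \]

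\begin{prop}\label{prop:CFT}
We have $T_+=\sum_{\delta\in\NN}\prod_pe_p(\delta)$ and
$T=\sum_{\delta\in\NN_+}\prod_pe_p(\delta)$.
\end{prop}
\begin{proof}
An element $j$ of a finite abelian group has $\sum_{\chi^2=1}\chi(j)$ square
roots. By (C1), the characters of $\Cl_{g,+}$ with $\chi^2=1$ are the
$\chi_\delta$ which are trivial on $\prod_pR_{g,p}^\times$. By (C3),
$\chi_\delta$ is trivial on $\prod_p\Z_p^\times$ if and only if
$\delta\in\NN$, because this product and $\R_{>0}$ generate the id\`ele class
group of $\Q$. Moreover $\OO_p^\times$ is generated by $\Z_p^\times$ and the
units congruent to $1$ modulo $\ff_p$. So the characters in question are the
$\chi_\delta$ with
\[ \delta\in\NN,\qquad \fd_p\mid\ff_p\ \text{ for }p\mid g,\qquad
   \fd_p=(1)\ \text{ for }p\nmid g. \]
Such a character takes the value $\prod_{p\mid f/g}\chi_\delta(\ff_p)$ at
$\fj_g$, and it factors through $\Cl_g$ if and only if $\delta\in\NN_+$.
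As $N(\fd_p)$ is a square and $N(\ff_p)=p^2$ for $p\mid f$, the condition
$\fd_p\mid\ff_p$ means that $\fd_p$ is $(1)$ or $\ff_p$. Summing over $g$
for a fixed $\delta$ therefore gives $\prod_pe_p(\delta)$.
\end{proof}

\section{Pairs of integral symmetric matrices}
Let $R$ be any order of $k$, and write $R=R(F)$ with
$F(u)=au_1^3+bu_1^2u_2+cu_1u_2^2+du_2^3$. After a change of variables we may
assume $ad\neq0$. By definition $R$ has a basis $\{1,\omega,\theta\}$ with
\[ \omega^2=-ac+b\omega-a\theta,\qquad\theta^2=-bd+d\omega-c\theta,\qquad
   \omega\theta=-ad. \]
Consider the pairs $(\fa,\delta)$ of a lattice $\fa\subset k$ and an element
$\delta\in k^\times$ such that
\begin{equation}\label{eq:PAIR}
\delta\fa^2\subset\Q+R,\qquad N(\delta)N(\fa)^2=N(R)^2.
\end{equation}
The group $k^\times$ acts on them by
$\kappa(\fa,\delta)=(\kappa\fa,\kappa^{-2}\delta)$. For $z,w\in\fa$, let
$A(z,w)$ and $B(z,w)$ be the coefficients of $\theta$ and $\omega$ in
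$\delta zw$. The following is a form of \cite[Theorem 4]{BH2}. We include
the usual linear algebra proof (cf.\ \cite{WO}), since we need the isotropy
groups.

\begin{prop}\label{prop:PARAM}
The map $(\fa,\delta)\mapsto(A,B)$ induces a bijection from the
$k^\times$-orbits of pairs satisfying \eqref{eq:PAIR} to the
$\GL_3(\Z)$-orbits of pairs of integral symmetric matrices with
$\det(u_1A-u_2B)=F(u)$. Corresponding orbits have isomorphic isotropy
groups. Moreover \eqref{eq:PAIR} implies $R\fa=\fa$ and
$\delta\fa^2\subset R$.
\end{prop}
\begin{proof}
Put $\xi=-\omega/a=d/\theta$. Then $k=\Q[\xi]$ and $F(\xi,1)=0$. If $\ell(z)$
is the coefficient of $\theta$ in $z$, then $\ell(\xi z)$ is that of
$\omega$. Thus
\begin{equation}\label{eq:AB}
A(z,w)=\ell(\delta zw),\qquad B(z,w)=A(\xi z,w).
\end{equation}
For $(\fa,\delta)=(R,1)$ we find
\[ \det(u_1A-u_2B)=\begin{vmatrix}0&-u_2&u_1\\-u_2&-au_1-bu_2&0\\
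   u_1&0&-cu_1-du_2\end{vmatrix}=F(u). \]
For any lattice $\fa$ and any $\delta\in k$, this determinant is multiplied
by $N(\delta)N(\fa)^2/N(R)^2$. Hence \eqref{eq:PAIR} says exactly that
$(A,B)$ is integral with determinant $F$.

Conversely, given such matrices, let $\xi$ act on row vectors by $BA^{-1}$,
as \eqref{eq:AB} requires. Its characteristic polynomial $F(X,1)/a$ is
separable, so there is an isomorphism of $k$-modules $\Q^3\cong k$, unique
up to $k^\times$. Let $\fa$ be the image of $\Z^3$. Since $B$ is symmetric,
$\xi$ is self-adjoint for $A$, whence $A(z,w)=A(zw,1)$. This equals
$\ell(\delta zw)$ for a unique $\delta$, as the form $\ell(zw)$ is
nondegenerate. Thus $k^\times$ and $\GL_3(\Z)$ have commuting free actions on
the set of pairs \eqref{eq:PAIR} equipped with a basis of $\fa$, and the two
quotients are the set of $(A,B)$ and the set of $(\fa,\delta)$. This proves
the first two assertions.

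Since $\det A=a$ and $\det B=-d$, the matrices $-aBA^{-1}$ and $dAB^{-1}$ of
$\omega$ and $\theta$ are integral. So $R\fa=\fa$. If
$r+\alpha\in\delta\fa^2$ with $r\in\Q$ and $\alpha\in R$, multiplication by
$\omega$ now gives $r\omega\in\Q+R$, that is, $r\in\Z$.
\end{proof}

Now let $\OO=R(F)$. The elements $y\in\hat L$ with $\hat F_y=F$ are described
by
\[ \hat\II=\{(\fa,\delta)\mid\delta\fa^2\subset\OO,\
   N(\delta)N(\fa)^2=f^2\}. \]
Doubling turns the elements $x\in L$ with $F_x=F$ into the pairs of integral
symmetric matrices with even diagonals and determinant $2F$. We apply the
proposition to $R(2F)=\Z+2\OO$, with basis $\{1,2\omega,2\theta\}$, and see
that they are described by
\[ \II=\{(\fa,\delta)\mid\delta z^2\in\Z+4\OO\text{ for all }z\in\fa,\
   N(\delta)N(\fa)^2=16f^2\}. \]
Here the condition $\delta\fa^2\subset\Q+2\OO$ is omitted because it follows
by polarization. Let $\hat\II_+$ and $\II_+$ be the subsets on which $\delta$
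is totally positive.

For a group $H$ acting on a set $X$ with finite isotropy groups, put
$M(H,X)=\sum_{x\in H\backslash X}1/|H_x|$. If $H'\subset H$ has finite index,
the orbit formula for $H_x$ acting on $H'\backslash H$ gives
\begin{equation}\label{eq:INDEX}
M(H',X)=(H:H')M(H,X).
\end{equation}
We abbreviate $M(k^\times,X)$ to $M(X)$. Let $k$ be a product of $r_0$ fields,
with $r_1$ real and $r_2$ complex places in all.

\begin{cor}\label{cor:MASS}
There is a constant $C$, depending only on $\OO$, such that
\begin{alignat*}{2}
&a_1(\OO)=CM(\II_+),\quad a_1(\OO)+a_3(\OO)=CM(\II)&\qquad&(\Disc(k)>0),\\
&a_2(\OO)=CM(\II_+)=CM(\II)&&(\Disc(k)<0).
\end{alignat*}
The same formulae, with the same $C$, hold for $\hat a_i(\OO)$ and $\hat\II$.
\end{cor}
\begin{proof}
The group $\GL_2(\Z)$ transforms $F_x$ by the invertible integral
substitutions of $u$. The subgroup $\Delta$ fixing $F$ is finite, since it
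permutes the three roots faithfully. As $\GL_3(\Z)=\SL_3(\Z)\times\{\pm1\}$,
\eqref{eq:INDEX} shows that the weighted number of orbits of
$\SL_3(\Z)\times\Delta$ is $C=2/|\Delta|$ times that of $\GL_3(\Z)$.

The common real zeros of $A$ and $B$ are the lines $\R z\subset k\otimes\R$
with $\delta z^2\in\R$. This real number is nonzero, and it is positive since
its cube is $N(\delta)N(z)^2$. So there are $2^{r_1+r_2-1}$ real zeros if
$\delta$ is totally positive, and none otherwise. When $r_1=1$, total
positivity follows from $N(\delta)>0$.
\end{proof}

\begin{prop}\label{prop:HAT}
Put $\rho=r_1+r_2-r_0$. Then $M(\hat\II)=2^{\rho-1}T$ and
$M(\hat\II_+)=2^{\rho-r_1}T_+$.
\end{prop}
\begin{proof}
Let $(\fa,\delta)\in\hat\II$. Then $\fa$ is $\OO$-stable, and
Lemma~\ref{lem:ORDER} leaves two possibilities at $p$. If
$\fa_p=\kappa\OO_p$, the conditions at $p$ say that $\delta\kappa^2$ lies in
$\OO_p$ and has unit norm, that is, $\delta\fa_p^2=\OO_p$. If $p\mid f$ and
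$\fa_p=\kappa\OO_{k,p}$, they say that the $\OO_{k,p}$-ideal $\delta\fa_p^2$
lies in $\OO_p$ and has norm $p^2$, that is, $\delta\fa_p^2=\ff_p$. Hence
\[ \hat\II=\coprod_{g\mid f}\{(\fa,\delta)\in I_g\times k^\times\mid
   \delta\fa^2=\fj_g,\ N(\delta)>0\}. \]
Let $H$ be $k^\times$ or $k_+^\times$, and let it act on
$\{(\fa,\delta)\in I_g\times H\mid\delta\fa^2=\fj_g\}$. The class of $\fa$
modulo $H$ is any square root of the class of $\fj_g$. For fixed $\fa$, the
element $\delta$ runs through a coset of $U=H\cap R_g^\times$, on which the
stabilizer $U$ of $\fa$ acts through squares. So each square root contributes
\[ (U:U^2)/\#\{\kappa\in U\mid\kappa^2=1\}=2^\rho \]
by Dirichlet's unit theorem. The totals over $g$ are $2^\rho T$ and
$2^\rho T_+$. The first is $2M(\hat\II)$, since $\delta\mapsto-\delta$
reverses the sign of the norm. The second is $2^{r_1}M(\hat\II_+)$ by
\eqref{eq:INDEX}.
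\end{proof}

\section{Pairs of integral ternary quadratic forms}
If $(\fa,\delta)\in\II$, then $N(\delta)$ is a square. Fix such a $\delta$,
and call a lattice $\fa\subset k_p$ \textit{admissible} if
\begin{gather}
\delta z^2\in\Z_p+4\OO_p\quad\text{for all }z\in\fa,\label{eq:EVEN}\\
N(\delta)N(\fa)^2\in16f^2\Z_p^\times.\label{eq:VOL}
\end{gather}

\begin{prop}\label{prop:LOCAL}
The number of admissible lattices in $k_p$ is $e_p(\delta)$.
\end{prop}
\begin{proof}
In this proof we drop the subscript $p$ from $k$, $\OO_k$, $\OO$, $\ff$ and
$\fd$. The number does not change when $\delta$ is multiplied by a local
square. We first note that \eqref{eq:EVEN} implies, for each $z\in\fa$,
\begin{equation}\label{eq:ZEROONE}
\delta z^2\equiv t^2\pmod{4\OO}\qquad\text{with $t=0$ or $t=1$}.
\end{equation}
For odd $p$ take $t=0$. For $p=2$, an element congruent to $2$ or $3$ modulo
$4\OO$ has norm in $8\Z_2^\times$ or $3+4\Z_2$, whereas $N(\delta z^2)$ is a
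square.

\medskip
Case 1. $\fd=(1)$. By Lemma~\ref{lem:DISC} we may assume that $\delta=1-4\nu$
is a unit, with $\nu\in\OO_k$. Then \eqref{eq:ZEROONE} gives $z\in\OO_k$ and
$z^2\equiv t^2\pmod{4\OO_k}$. So $w=(z-t)/2$ satisfies $w^2+tw\in\OO_k$ and
is integral. Hence every admissible lattice lies in
\[ \fm=\Z_p+2\OO_k. \]
By \eqref{eq:VOL} its index in $\fm$ is the $p$-part of $f$. For
$t\in\Z_p$ and $w\in\OO_k$ we have
\[ \delta(t+2w)^2=t^2+4Q,\qquad Q=\delta w^2+\delta tw-\nu t^2\in\OO_k. \]
Since $(\Q_p+\OO)\cap\OO_k=\OO$, the element $z=t+2w$ satisfies
\eqref{eq:EVEN} if and only if $Q\in\OO$. In particular, if $p\nmid f$, then
$\fm$ is the unique admissible lattice.

Let $p\mid f$. Choose $\eta\in\OO_k$ so that $\{1,\eta\}$ is a basis of
$S=\OO_k/\ff$, and let $\lambda:\OO_k\to\F_p$ be the coefficient of $\eta$;
its kernel is $\OO$. Every $z\in\fm$ can be written as $t+2w$ with
$w\equiv u\eta\pmod\ff$ and $t,u\in\Z_p$, and $z\mapsto(t,u)$ is a well
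defined surjection $\fm\to\F_p^2$. The condition $Q\in\OO$ becomes
\[ q(t,u)=\lambda(\delta\eta^2)u^2+\lambda(\delta\eta)tu-\lambda(\nu)t^2=0. \]
As $\lambda(\delta)=-4\lambda(\nu)$, the discriminant of $q$ is
\[ \lambda(\delta\eta)^2-\lambda(\delta)\lambda(\delta\eta^2)
   =N_{S/\F_p}(\delta)\neq0. \]
Indeed, the left side is minus the determinant of the bilinear form
$\lambda(\delta zw)$ on $S$, and it equals $1$ for $\delta=1$. Since
$q\neq0$, an admissible lattice cannot map onto $\F_p^2$. The admissible
lattices are therefore the inverse images of the lines on which $q$
vanishes. There are $1+\sigma$ such lines, where
\[ \sigma=\left(\frac{N_{S/\F_p}(\delta)}{p}\right)\quad(p\neq2),\qquad
   \sigma=(-1)^{\trace_{S/\F_2}(\nu)}\quad(p=2). \]
For $p=2$ this holds because $q=\lambda(\eta^2)u^2+tu+\lambda(\nu)t^2$ and
$\trace_{S/\F_2}(\nu)=\lambda(\nu)\lambda(\eta^2)$. Both expressions for
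$\sigma$ are multiplicative over the composition factors $\OO_k/\fl$ of $S$.
The factor belonging to $\fl$ is $1$ exactly when $X^2-X+\nu$ splits modulo
$\fl$, that is, when $\chi_\delta(\fl)=1$. Thus $\sigma=\chi_\delta(\ff)$.

\medskip
Case 2. $\fd\neq(1)$. We may assume $\delta=4\varepsilon$ with $\varepsilon$
square free. For $p=2$, Lemma~\ref{lem:DISC} excludes $t=1$ in
\eqref{eq:ZEROONE}. So for every $p$ the two conditions read
\[ \varepsilon z^2\in\OO\quad\text{for all }z\in\fa,\qquad
   4N(\varepsilon)N(\fa)^2\in f^2\Z_p^\times. \]
The first forces $\fa\subset\OO_k$. The number $4N(\varepsilon)$ is a square
and, as $\fd\neq(1)$, not a unit. Since $f$ is square free, the second
condition forces $p\mid f$ and $\fa=\OO_k$. It remains to show, for
$p\mid f$, that $\OO_k$ is admissible if and only if $\fd=\ff$.

If $p$ is odd, then $\fd=\varepsilon\OO_k$ and the squares span $\OO_k$. So
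$\OO_k$ is admissible if and only if $\fd\subset\OO$ and $N(\fd)=p^2$, which
means $\fd=\ff$.

Let $p=2$. Then $\OO_k$ is admissible if and only if $\varepsilon$ is a unit,
$\varepsilon\equiv1\pmod\ff$, and all squares in $\OO_k/\ff$ lie in $\F_2$.
This ring is $\F_4$, $\F_2\times\F_2$ or $\F_2[X]/(X^2)$, so the last
condition means that $\ff=\fl^2$ for a prime ideal $\fl$. On the other hand,
if $\fd=\ff$, then $\fd\mid2$, and Lemma~\ref{lem:DISC} again shows that
$\varepsilon$ is a unit and $\ff$ is a square. We may therefore assume that
$\varepsilon$ is a unit, $\ff=\fl^2$ and $2\OO_k=\fl^2\fp$, where $\fl$ and
$\fp$ have norm $2$ and may coincide. By Lemma~\ref{lem:DISC} and
$\fd\neq(1)$, we have $\fd=\fl^2$ if and only if $\fl\fp\mid\fc$. Since
$(\fl\fp)^2=2\fp$, we have to prove that
\[ \varepsilon\equiv1\pmod{\fl^2}\iff
   \varepsilon\text{ is a square modulo }2\fp. \]
The implication from right to left is clear. Suppose
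$\varepsilon\equiv1\pmod{\fl^2}$. We may assume $\varepsilon=1+2w$ with
$w\in\OO_k$: this is automatic if $\fp\neq\fl$, and if $\fp=\fl=(\pi)$ we
multiply $\varepsilon$ by $(1+\pi)^2$ when necessary. As
$N(\varepsilon)\equiv1+2\trace(w)\pmod4$ is a square, $\trace(w)$ is even.
But $\trace(w)\equiv2(w\bmod\fl)+(w\bmod\fp)\pmod2$. Hence $w\in\fp$ and
$\varepsilon\equiv1\pmod{2\fp}$.
\end{proof}

\begin{cor}\label{cor:L}
We have $M(\II)=2^{-r_0}T_+$ and $M(\II_+)=2^{-r_0}T$.
\end{cor}
\begin{proof}
Let $N(\delta)$ be a square. A pair $(\fa,\delta)$ belongs to $\II$ if and
only if every $\fa_p$ is admissible, and by Case~1 above $\OO_{k,p}$ is the
only admissible lattice for almost all $p$. So $\delta$ occurs with exactly
$\prod_pe_p(\delta)$ lattices $\fa$. The stabilizer of $\delta$ in $k^\times$
is $\{\kappa\mid\kappa^2=1\}$, of order $2^{r_0}$. Now sum over $\NN$ or
$\NN_+$ and apply Proposition~\ref{prop:CFT}.
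\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}
Proposition~\ref{prop:HAT} and Corollary~\ref{cor:L} give
\[ M(\hat\II_+)=2^{r_2}M(\II),\qquad M(\hat\II)=2^{r_1+r_2-1}M(\II_+). \]
We translate these equations by Corollary~\ref{cor:MASS}. If $\Disc(k)>0$,
then $(r_1,r_2)=(3,0)$ and they become
\[ \hat a_1(\OO)=a_1(\OO)+a_3(\OO),\qquad
   \hat a_1(\OO)+\hat a_3(\OO)=4a_1(\OO). \]
If $\Disc(k)<0$, then $(r_1,r_2)=(1,1)$ and each becomes
$\hat a_2(\OO)=2a_2(\OO)$. This proves Theorem~\ref{thm:1}.

Finally, let $\OO$ be any cubic ring of discriminant $n=Dm^2$ as in
Theorem~\ref{thm:2}, and put $k=\OO\otimes\Q$. Then
$n=\Disc(k)(\OO_k:\OO)^2$. Since $\Disc(k)\equiv0$ or $1\pmod4$, the quotient
$\Disc(k)/D$ is the square of an integer. So $(\OO_k:\OO)$ divides $m$ and is
square free. Theorem~\ref{thm:2} follows by summing Theorem~\ref{thm:1} over
these rings. \qed

\end{document}
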